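\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\spn}{\mathfrak{sp}_{2n}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Lower central series of the symplectic quotient]{Composition factors in the lower central series of the symplectic quotient of a free algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A'_{2n}$ be the free algebra on $2n$ generators modulo the relation $\sum[x_i,x_{i+n}]=0$. For every $n$ we determine its lower central series quotients $B_2$ and $B_3$ as modules over the Hamiltonian vector fields. The conjecture of Bond and Jordan on $B_3$ is true for even $n$ and false for odd $n\geq3$, and their list for $B_2$ needs one more factor. For $n\leq3$ we find the composition factors of $B_k$ for all $k$. The method also gives all $B_k$ for the free algebras on two and three generators.
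\end{abstract}

\maketitle

\section{Introduction and Results}

For an associative algebra $A$ over $\CC$, put $L_1=A$, $L_{k+1}=[A,L_k]$ and $M_k=AL_k$, and let $B_k=L_k/L_{k+1}$, $N_k=M_k/M_{k+1}$. When $A$ is the free algebra $A_m$, the Lie algebra $W_m$ of polynomial vector fields acts on $B_k$ and $N_k$ for $k\geq2$, and these modules have finite length \cite{FS,EKM,DE,Ke}. The modules $B_2(A_m)$ and $B_3(A_m)$ were found in \cite{FS} and \cite{AJ}. Computer calculations in \cite{AJ} give $B_k(A_2)$ for $k\leq7$ and $B_k(A_3)$ for $k\leq5$.

Bond and Jordan \cite{BoJ} studied the \emph{symplectic quotient}
$$A'_{2n}=A_{2n}/\langle\omega\rangle,\qquad \omega=\sum_{i=1}^n[x_i,x_{i+n}],$$
for which $W_{2n}$ is replaced by the Lie algebra $H_{2n}$ of Hamiltonian vector fields. They described $A'_{2n}/M_3$, gave a list of composition factors for $B_2(A'_{2n})$, and conjectured one for $B_3(A'_{2n})$. Since $A'_2$ is commutative, we assume $n\geq2$ throughout.

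Let $\Omega^k\supset\Omega^k_{cl}\supset\Omega^k_{ex}$ be the polynomial, closed and exact $k$-forms on $\CC^{2n}$. The symplectic form $\sum dx_i\,dx_{i+n}$ is also written $\omega$. Two families of irreducible $H_{2n}$-modules occur below: the tensor field modules $\F_\lambda$ with $\lambda_1\geq2$, and the spaces $X_k$ of closed primitive $k$-forms, $0\leq k\leq n$. Our first two theorems hold for all $n$.

\begin{thm}\label{B2}
There is an isomorphism of $H_{2n}$-modules
$$B_2(A'_{2n})\cong\Omega^{ev}_{ex}/\omega\,\Omega^{ev}_{cl}.$$
Its composition factors are $X_1,\ldots,X_n$, each occurring once.
\end{thm}

\begin{thm}\label{B3}
There is an isomorphism of $H_{2n}$-modules
$$B_3(A'_{2n})\cong\bigoplus_{\substack{2\leq m\leq n\\ m\text{ even}}}\Big(\F_{(2,1^{m-1})}\ \oplus\ \omega\,\Omega^m_{ex}/\omega^2\Omega^{m-2}_{ex}\Big).$$
Its composition factors, each occurring once, are
$$\F_{(2,1^k)}\quad(k\text{ odd},\ 1\leq k\leq n-1)\qquad\text{and}\qquad X_0,X_1,\ldots,X_{n-1}.$$
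\end{thm}

In our notation, \cite[Conjecture 1.6]{BoJ} predicts the factors $\F_{(2,1^k)}$, $X_k$ and $X_{k-1}$, for $k$ odd and $1\leq k\leq n-1$ (see Remark \ref{dict}). Thus:

\begin{cor}\label{conj}
The Bond--Jordan conjecture is true for every even $n$. It is false for every odd $n\geq3$, where it omits exactly one factor, $X_{n-1}$.
\end{cor}

Theorem \ref{B2} also corrects \cite[Theorem 1.5]{BoJ}, which omits $X_n$ for odd $n$ and $X_{n-1}$ for even $n$. Remark \ref{compare} locates the discrepancies.

For $n\leq3$ we can treat the entire series. Let $\g=\bigoplus\g_d$ be the graded Lie algebra with the same presentation as $A'_{2n}$, and let $V=\g_1$. Give $\g_d$ \emph{weight} $d-1$. Let $E_w$ be the weight $w$ part of the symmetric algebra $S(\g_2\oplus\g_3\oplus\cdots)$, and put $E_{\leq w}=E_0\oplus\cdots\oplus E_w$. These are finite-dimensional $\spn$-modules:
$$E_0=\CC,\quad E_1=\g_2,\quad E_2=\g_3\oplus S^2\g_2,\quad\ldots$$
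Write $\F(U)$ for the module of tensor fields with fibre $U$.

\begin{thm}\label{allk}
Let $n=2$ or $3$. In the Grothendieck group of $H_{2n}$-modules of finite length,
\begin{align*}
[N_k(A'_{2n})]&=[\F(E_{k-1})] &&(k\geq1),\\
[B_k(A'_{2n})]&=[X_0]+[\F(V\ot E_{\leq k-2})]-[\F(E_{\leq k-2})]-[\F(E_{\leq k-3})]&&(k\geq4).
\end{align*}
\end{thm}

The proof rests on a statement about arbitrary algebras.

\begin{thm}\label{general}
Let $A$ be an algebra in which $M_2M_2\subset M_3$. Then $[A,M_k]=L_{k+1}$ for all $k\neq2$, and $M_iM_j\subset M_{i+j-1}$ for all $i,j$.
\end{thm}

For odd $k$, and for $i$ or $j$ odd, no hypothesis is needed, by Bapat and Jordan \cite{BJ}. The inclusion $M_iM_j\subset M_{i+j-1}$ is due to Dangovski \cite{Da} for $A_2$ and to Pchelintsev \cite{P} for $A_3$. They used it to describe the ideals $M_k$ of these algebras through the PBW filtration, and we borrow that idea. The equality $[A,M_k]=L_{k+1}$ was conjectured for $A_2$ in \cite[Section 3]{Da}. It is what gives access to $B_k$, and it yields a closed formula for $B_k(A_2)$ and $B_k(A_3)$ (Corollary \ref{free}).

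\begin{rem}
We do not determine $B_k(A'_{2n})$ when $n\geq4$ and $k\geq4$. For $n\geq4$ the hypothesis of Theorem \ref{general} fails, since $[x_1,x_2][x_3,x_4]\notin M_3(A'_{2n})$.
\end{rem}

Section \ref{prelim} collects facts about $H_{2n}$-modules and free algebras. In Section \ref{L2L4} we express $L_2/L_4$ through differential forms, and in Section \ref{B23} we deduce Theorems \ref{B2} and \ref{B3}. Theorem \ref{general} is proved in Section \ref{gen} and Theorem \ref{allk} in Section \ref{small}.

\section{Preliminaries}\label{prelim}

\subsection{Tensor field modules}
Let $\OO=SV$ be the polynomial ring. For an $\spn$-module $U$, the Lie algebra $H_{2n}$ acts on $\F(U)=\OO\ot U$ by Lie derivatives. The functor $\F$ is exact and takes tensor products to tensor products over $\OO$. We write $V_\lambda$ for the irreducible $\spn$-module with diagram $\lambda$, and $\F_\lambda=\F(V_\lambda)$. By Rudakov's theorem \cite{R}, $\F_\lambda$ is irreducible if $\lambda_1\geq2$.

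We use the following standard facts. Multiplication by $\omega$ maps $\Omega^k$ to $\Omega^{k+2}$ injectively for $k\leq n-1$ and surjectively for $k\geq n-1$. For $k\leq n$, a $k$-form is \emph{primitive} if it is killed by $\omega^{n-k+1}$, or equivalently by contraction $\iota_\pi$ with the Poisson bivector. The primitive $k$-forms make up $\F_{(1^k)}$, and $\Omega^k=\F_{(1^k)}\oplus\omega\Omega^{k-2}$. Finally, $\Omega^k_{cl}=\Omega^k_{ex}$ for $k>0$, while $\Omega^0_{cl}=X_0=\CC$ and $\Omega^0_{ex}=0$.

\subsection{Closed primitive forms}
The structure of $\F_{(1^k)}$ is known from work of Rudakov and Shen; see \cite{DSY}. We give proofs, as the case $k=n$ differs from \cite[Theorem 2.8]{BoJ}.

\begin{lma}\label{irr}
The modules $X_0,\ldots,X_n$ are irreducible.
\end{lma}

\begin{proof}
Let $k\geq1$. The closed $k$-forms with coefficients of degree $p$ form the irreducible $\mathfrak{gl}(V)$-submodule of $S^pV\ot\Lambda^kV$ of type $(p+1,1^{k-1})$. A closed primitive form is killed by $\iota_\pi$, and also by $[d,\iota_\pi]$, which contracts a symmetric index with an exterior one. It is therefore a traceless tensor. By Weyl's construction \cite[\S17.3]{FH}, the part of $X_k$ with coefficients of degree $p$ is an irreducible $\spn$-module.

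Applying constant vector fields, we see that a nonzero submodule contains a nonzero constant form, and hence $dx_1\cdots dx_k$. The Hamiltonian field $x_1^{p+1}\partial_1-(p+1)x_1^px_{n+1}\partial_{n+1}$ sends this to $(p+1)x_1^p\,dx_1\cdots dx_k$. So the submodule is all of $X_k$.
\end{proof}

The joint kernel of the constant vector fields is $V_{(1^k)}$ in $X_k$ and $V_\lambda$ in $\F_\lambda$. So the $X_k$ and the irreducible $\F_\lambda$ are pairwise non-isomorphic.

\begin{lma}\label{Q}
Put $Q_m=\Omega^m_{cl}/\omega\Omega^{m-2}_{cl}$. For $2\leq m\leq n$ there is an exact sequence
$$0\to X_m\to Q_m\to X_{m-1}\to0.$$
Moreover $Q_{n+1}\cong X_n$, and $Q_m=0$ for $m\geq n+2$.
\end{lma}

\begin{proof}
Let $2\leq m\leq n$. Write a closed $m$-form uniquely as $\alpha=\alpha_0+\omega\beta$ with $\alpha_0$ primitive. Then $\omega^{n-m+2}\beta=\omega^{n-m+1}\alpha$ is closed, so $d\beta$ is primitive. The homomorphism $\Omega^m_{cl}\to X_{m-1}$, $\alpha\mapsto d\beta$, has kernel $X_m\oplus\omega\Omega^{m-2}_{cl}$. By Lemma \ref{irr} it is onto as soon as it is nonzero.

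Put $\omega_i=dx_i\,dx_{i+n}$ and $\theta=dx_2\cdots dx_{m-1}$. Then $\omega\theta=(\omega_1+\omega_m+\cdots+\omega_n)\theta$, and $(\omega_1-\omega_i)\theta$ is primitive for $i\geq m$. For the closed form $\alpha=x_1\omega_1\theta$ we thus get $\beta=x_1\theta/(n-m+2)$, and $d\beta\neq0$.

An $(n+1)$-form is uniquely $\omega\beta$, and it is closed exactly when $d\beta$ is primitive. So $\omega\beta\mapsto d\beta$ identifies $Q_{n+1}$ with $X_n$. For $m\geq n+2$ we have $\Omega^m_{cl}=d\Omega^{m-1}=d(\omega\Omega^{m-3})\subset\omega\Omega^{m-2}_{cl}$.
\end{proof}

\begin{cor}\label{Fk}
We have $[\F_{(0)}]=[X_0]+[X_1]$. For $1\leq k\leq n$, with $X_{n+1}=0$,
$$[\F_{(1^k)}]=[X_{k-1}]+2[X_k]+[X_{k+1}].$$
\end{cor}

\begin{proof}
Use $[\Omega^k]=[\Omega^k_{cl}]+[\Omega^{k+1}_{cl}]$ and $[\F_{(1^k)}]=[\Omega^k]-[\Omega^{k-2}]$. The result is $[X_0]+[X_1]$ for $k=0$, then $[X_1]+[X_0]+[Q_2]$ for $k=1$, and $[Q_k]+[Q_{k+1}]$ for $k\geq2$.
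\end{proof}

\begin{rem}\label{dict}
For $1\leq k\leq n-1$, the four factors of $\F_{(1^k)}$ are written in \cite{BoJ} as $X_k$, $Y_k/X_k$, $Z_k/X_k$ and $\F_{(1^k)}/T_k$. Here $Y_k$ and $Z_k$ consist of the primitive forms whose differential is primitive, respectively divisible by $\omega$, and $T_k=Y_k+Z_k$. The maps $d$ and $\omega^{-1}d$ give $Y_k/X_k\cong X_{k+1}$ and $Z_k/X_k\cong X_{k-1}$. Corollary \ref{Fk} then gives $\F_{(1^k)}/T_k\cong X_k$.
\end{rem}

\subsection{The action of vector fields}
We quote two results. The first is from \cite{FS}. Give $\Omega^{ev}$ the product $\alpha*\beta=\alpha\beta+\frac12d\alpha\,d\beta$, whose commutator is $d\alpha\,d\beta$. The homomorphism $\phi:A_m\to\Omega^{ev}(\CC^m)$, $x_j\mapsto x_j$, is surjective with kernel $M_3$, and it induces $B_2(A_m)\cong\Omega^{ev}_{ex}$. The second is \cite[Theorem 1.3]{BJ}: in every algebra,
\begin{equation}\label{BJ}
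[M_j,L_k]\subset L_{j+k}\qquad\text{for $j$ odd.}
\end{equation}
In particular $L_4=[A,M_3]$.

Let $\sigma:\OO\to A_m$ be symmetrization. Then $\phi\sigma(f)=f$, as one checks on powers of linear forms. Lift a vector field $D=\sum f_j\partial_j$ to the derivation $\tilde D:x_j\mapsto\sigma(f_j)$, which $\phi$ intertwines with the Lie derivative. Derivations with values in $M_3$ act by zero on $B_k$ ($k\geq2$) and $N_k$ \cite{FS,EKM}, and on $L_2/L_4$ by \eqref{BJ}. So $W_m$ acts on all these spaces.

If $D$ has Hamiltonian $u$, then $\tilde D\omega=\pm\sum_j[x_j,\sigma(\partial_ju)]$. This vanishes when $u$ is a power of a linear form, hence always. So $\tilde D$ preserves $\langle\omega\rangle$, and $H_{2n}$ acts on the corresponding spaces for $A'_{2n}$. This is the action of \cite{BoJ}.

\section{Action of $H_{2n}$ on $L_2/L_4$}\label{L2L4}

In this section and the next, $A=A_{2n}$, $I=\langle\omega\rangle$ and $A'=A/I$. The symbols $L_k$ and $M_k$ refer to $A$ unless marked otherwise.

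\subsection{Cyclic derivatives}
Let $b:V\ot A\to A$ be the map $v\ot a\mapsto[v,a]$. For a word $a$ and $c\in A$, put
$$\delta(a;c)=\sum_{a=a'x_ja''}x_j\ot a''ca',$$
and extend linearly in $a$. The map $\delta a:=\delta(a;1)$ is the cyclic derivative of \cite{RSS}. Directly from the definition,
\begin{align}
\delta(a_1a_2;c)&=\delta(a_1;a_2c)+\delta(a_2;ca_1),\label{prod}\\
\delta([a_1,a_2];c)&=\delta(a_1;[a_2,c])+\delta(a_2;[c,a_1]),\label{brack}
\end{align}
and $b\,\delta(a;c)=[a,c]$. Hence $\delta(L_2)=0$, and $[A,J]=b(V\ot J)$ for every ideal $J$.

Identify $V\ot V^{\ot p-1}$ with $V^{\ot p}$ by multiplication, and let $\tau$ be cyclic rotation. Then $b=1-\tau$ and $\delta=1+\tau+\cdots+\tau^{p-1}$ in degree $p$, so
\begin{equation}\label{kerb}
\ker b=\delta(A).
\end{equation}
We will also use
$$\kappa(c):=\delta(\omega;c)=\sum_{i=1}^n\big(x_i\ot[x_{i+n},c]+x_{i+n}\ot[c,x_i]\big).$$

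\subsection{Commutators lying in $I$}
The next two statements are known as facts about the centre and the first cyclic homology of preprojective algebras \cite{CBEG,EG}; we give direct proofs. The relevance of cyclic homology to $B_2$ goes back to \cite{FS} and to Etingof's appendix to \cite{DKM}.

\begin{lma}\label{centre}
The centre of $A'$ is $\CC$.
\end{lma}

\begin{proof}
Order words by length and then lexicographically, with $x_1$ largest. The leading word of $\omega$ is $x_1x_{n+1}$, which does not overlap itself. By the diamond lemma, the words not containing it form a basis of $A'$. This set of words is stable under left and right multiplication by $x_2$ and $x_{n+2}$. So the normal form of a central element commutes with $x_2$ and $x_{n+2}$ in the free algebra, and is therefore constant.
\end{proof}

\begin{prop}\label{HC1}
We have $L_2\cap I=[A,I]\oplus\CC\omega$.
\end{prop}

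\begin{proof}
Let $f\in L_2\cap I$ be homogeneous of degree $p>2$. We must show that $f\in[A,I]$, and modulo $[A,I]$ we may assume $f=\omega c$. By \eqref{prod},
$$0=\delta f=\kappa(c)+\delta(c;\omega).$$
The last term lies in $V\ot I$, so $c$ is central modulo $I$. As $c$ has positive degree, Lemma \ref{centre} gives $c\in I$.

Now apply the multiplication map $V\ot A\to A$ and reduce modulo $[A,I]$, where a product with a factor in $I$ may be rotated cyclically. The term $\delta(c;\omega)$ becomes $(p-2)\omega c$. Because $c\in I$, the term $\kappa(c)$ becomes $2\omega c$. Hence $pf\in[A,I]$.
\end{proof}

\subsection{A description by differential forms}
We identify $V\ot\Omega^k$ with $\Omega^1\ot_\OO\Omega^k$, sending $x_j\ot\alpha$ to $dx_j\ot\alpha$. Let $\mu:\Omega^1\ot_\OO\Omega^k\to\Omega^{k+1}$ be the wedge product, and define
$$\Delta:\Omega^{k+1}\to\Omega^1\ot_\OO\Omega^k,\qquad\Delta\eta=\sum_jdx_j\ot\iota_j\eta,$$
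where $\iota_j$ is contraction with $\partial_j$. Both maps commute with $W_{2n}$, and $\mu\Delta=k+1$. Put $\bar\Omega^k=\Omega^k/\omega\Omega^{k-2}$ and $y=\sum_idx_i\ot x_{i+n}$.

\begin{prop}\label{model}
The rule $[x_j,a]\mapsto dx_j\ot\phi(a)$ gives isomorphisms
\begin{align*}
L_2/L_4&\cong(\Omega^1\ot_\OO\Omega^{ev})/\Delta\Omega^{odd}_{ex},\\
L_2(A')/L_4(A')&\cong(\Omega^1\ot_\OO\bar\Omega^{ev})/(\Delta\Omega^{odd}_{ex}+\CC y)
\end{align*}
of $W_{2n}$-modules and $H_{2n}$-modules respectively. The projection $L_2/L_4\to B_2(A)\cong\Omega^{ev}_{ex}$ corresponds to $-d\mu$.
\end{prop}

\begin{proof}
Since $L_4=[A,M_3]=b(V\ot M_3)$, equation \eqref{kerb} gives
$$L_2/L_4\cong(V\ot\Omega^{ev})/(1\ot\phi)\delta(A).$$
We claim that $(1\ot\phi)\delta=\Delta d\phi$. Both sides are natural in $V$, so it suffices to test them on the word $x_1\cdots x_p$ in the free algebra $A_p$. Both sides kill commutators, so by cyclic symmetry it suffices to compare the coefficients of $dx_1$. Put $\alpha=\phi(x_2\cdots x_p)$. The coefficient on the left is $\alpha$. The coefficient on the right is
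$$\iota_1d(x_1*\alpha)=\iota_1(dx_1\,\alpha+x_1\,d\alpha)=\alpha.$$
This proves the claim, and with it the first isomorphism as vector spaces.

For $v\in V$ we have
$$[v^r,a]=\Big[v,\sum_{s+t=r-1}v^sav^t\Big],\qquad\phi(v^sav^t+v^tav^s)=2v^{s+t}\phi(a).$$
So $[\sigma(f),a]$ corresponds to $df\ot\phi(a)$ when $f=v^r$, and hence for all $f\in\OO$. Therefore
$$\tilde D[x_j,a]=[\sigma(Dx_j),a]+[x_j,\tilde Da]$$
corresponds to the Lie derivative of $dx_j\ot\phi(a)$. This proves equivariance.

Next, $L_2(A')/L_4(A')=L_2/(L_4+L_2\cap I)$. By Proposition \ref{HC1}, $L_2\cap I=b(V\ot I)+\CC\omega$. Here $\phi(I)=\omega\Omega^{ev}$, because the form $\omega$ is closed, and the element $\omega\in L_2$ corresponds to $y$. This gives the second isomorphism. Finally, $\phi([x_j,a])=dx_j\,d\phi(a)=-d(dx_j\,\phi(a))$.
\end{proof}

\section{Structure of $B_2(A'_{2n})$ and $B_3(A'_{2n})$}\label{B23}

\begin{proof}[Proof of Theorem \ref{B2}]
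We have $B_2(A')=\Omega^{ev}_{ex}/\phi(L_2\cap I)$. The forms $\phi([x_j,\omega a])=\omega\,dx_j\,d\phi(a)$ span $\omega\Omega^{ev}_{ex}$, so Proposition \ref{HC1} gives $\phi(L_2\cap I)=\omega\Omega^{ev}_{cl}$. Thus
$$B_2(A')\cong Q_2\oplus Q_4\oplus\cdots.$$
By Lemma \ref{Q}, the summands with $m\leq n$ contribute $X_1,\ldots,X_{2\lfloor n/2\rfloor}$. When $n$ is odd, $Q_{n+1}$ contributes $X_n$.
\end{proof}

\begin{lma}\label{fibre}
Let $2\leq m\leq n$. The map $\Delta:\Omega^{m+1}\to\Omega^1\ot_\OO\bar\Omega^m$ has kernel $\omega^2\Omega^{m-3}$, and
$$\Omega^1\ot_\OO\bar\Omega^m=\F_{(2,1^{m-1})}\oplus\Delta\Omega^{m+1}.$$
The first summand is killed by $\mu:\Omega^1\ot_\OO\bar\Omega^m\to\bar\Omega^{m+1}$.
\end{lma}

\begin{proof}
These modules and maps are obtained by applying $\F$ to their fibres. With the convention $V_{(1^{n+1})}=0$, the fibres are
\begin{align*}
\Lambda^{m+1}V&=V_{(1^{m+1})}\oplus\omega V_{(1^{m-1})}\oplus\omega^2\Lambda^{m-3}V,\\
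V\ot V_{(1^m)}&=V_{(1^{m+1})}\oplus V_{(1^{m-1})}\oplus V_{(2,1^{m-1})}.
\end{align*}
Each $\iota_j$ takes multiples of $\omega^2$ to multiples of $\omega$, so $\Delta$ kills $\omega^2\Lambda^{m-3}V$. It is nonzero on each of the other summands that is present, because
$$\iota_1(dx_1\cdots dx_{m+1})\quad(m<n)\qquad\text{and}\qquad\iota_{n+m}(\omega\,dx_1\cdots dx_{m-1})$$
are nonzero primitive forms. Schur's lemma gives the first two assertions. The last holds because $V_{(2,1^{m-1})}$ does not occur in $\Lambda V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B3}]
The module $B_3(A')$ is the kernel of $L_2(A')/L_4(A')\to B_2(A')$. By Proposition \ref{model}, this map is the direct sum over even $m$ of the maps
$$-d\mu:(\Omega^1\ot_\OO\bar\Omega^m)/\Delta\Omega^{m+1}_{ex}\longrightarrow Q_{m+2},$$
where for $m=0$ we also divide by $\CC y$. For $m=0$ we obtain the isomorphism $\Omega^1/(\Omega^1_{ex}+\CC y)\cong\Omega^2_{cl}/\CC\omega$. For $m>n$ the source is zero.

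For $2\leq m\leq n$, Lemma \ref{fibre} identifies the source with
$$\F_{(2,1^{m-1})}\oplus\Omega^{m+1}/(\Omega^{m+1}_{ex}+\omega^2\Omega^{m-3}),$$
and $d$ identifies the second summand with $\Omega^{m+2}_{ex}/\omega^2\Omega^{m-2}_{ex}$. The map $-d\mu$ kills the first summand. On the second it is $-(m+1)$ times the projection onto $Q_{m+2}=\Omega^{m+2}_{ex}/\omega\Omega^m_{ex}$. Its kernel is therefore $\F_{(2,1^{m-1})}\oplus R_m$, where
$$R_m=\omega\Omega^m_{ex}/\omega^2\Omega^{m-2}_{ex}.$$
This is the asserted isomorphism.

By Lemma \ref{Q}, the module $\Omega^m_{ex}/\omega\Omega^{m-2}_{ex}$ has factors $X_{m-1}$ and $X_m$, together with $X_0$ if $m=2$. Multiplication by $\omega$ maps it onto $R_m$. This map is injective if $m<n$, and has kernel $X_n$ if $m=n$. For either parity of $n$, the modules $R_m$ together contribute $X_0,X_1,\ldots,X_{n-1}$.
\end{proof}

Corollary \ref{conj} follows by comparing the two lists.

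\begin{rem}\label{compare}
There are three points of difference with \cite{BoJ}.
\begin{enumerate}
\item There $\phi(L_2\cap I)$ is identified with $\phi(L_2)\cap\phi(I)$. The latter is larger when $n$ is odd, as it contains all closed $(n+1)$-forms.
\item The module $\F_{(1^n)}$ has length three, not two.
\item The upper bound for $B_3$ in \cite[Section 5]{BoJ} fails for all $n\geq3$. In degree $4$ it allows only one line besides $\F_{(2,1)}$, whereas $R_2$ contributes $\Lambda^2V$.
\end{enumerate}
As a check on (3), take $n=3$. In degree $4$ the spaces $A'$, $B_1(A')$, $B_2(A')$ and $L_4(A')$ have dimensions $1189$, $300$, $210$ and $280$. This leaves $399=6\cdot64+15$ for $B_3(A')$, as Theorem \ref{B3} requires.
\end{rem}

\section{Algebras with $M_2M_2\subset M_3$}\label{gen}

Theorem \ref{general} comes from one identity in six variables.

\begin{lma}\label{six}
In the free algebra on $z_0,\ldots,z_5$, let $N$ be the sum of $L_5$ and the span of the elements
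\begin{equation}\label{terms}
[y_1,[y_2,\,[y_3,y_4][y_5,y_6]\,]],
\end{equation}
where $y_1,\ldots,y_6$ are the generators in any order. Then
$$\Psi:=[z_0,\ [z_1,z_2]\,[z_5,[z_3,z_4]]\ ]\in N.$$
\end{lma}

\begin{proof}
Permutations of the generators preserve $N$. The transpositions $(12)$ and $(34)$ change the sign of $\Psi$. Put $u=[z_5,[z_3,z_4]]$ and $w=[z_2,u]\in L_4$. Then
$$[z_1,z_2]u=z_1w+[z_1u,z_2],$$
and the last term lies in $L_4$ by \eqref{BJ}. So $\Psi\equiv[z_0,z_1w]$ modulo $L_5$. Since
$$[z_0,z_1w]+[z_1,z_0w]=[z_0z_1,w]+[z_1,[z_0,w]]\in L_5,$$
the transposition $(01)$ changes the sign of $\Psi$ modulo $N$. So does $\rho=(13)(24)$, because
$$\Psi+\rho\Psi=[z_0,[z_5,[z_1,z_2][z_3,z_4]]]+[z_0,[[z_3,z_4],[z_5,[z_1,z_2]]]]\in N.$$
These four permutations generate the symmetric group on $\{0,\ldots,4\}$. If $\Psi\notin N$, its class would span a one-dimensional representation of that group in which the even permutation $\rho$ acts by $-1$. No such representation exists.
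\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The inclusion $L_{k+1}\subset[A,M_k]$ is clear, and for odd $k$ the converse is \eqref{BJ}. We prove by induction on $j\geq2$ that
$$[A,M_{2j}]\subset L_{2j+1}\qquad\text{and}\qquad L_2L_{2j}\subset M_{2j+1}.$$
We may assume $L_2L_{2j-2}\subset M_{2j-1}$; for $j=2$ this is the hypothesis. Then also $L_{2j-2}L_2\subset M_{2j-1}$, since $[L_2,L_{2j-2}]\subset L_{2j}$.

Substitute an element of $L_{2j-3}$ for $z_4$, and arbitrary elements of $A$ for the other variables. We claim that every multilinear element of $N$ lands in $L_{2j+1}$. There are three cases.
\begin{enumerate}
\item By the Jacobi identity, the multilinear part of $L_5$ is spanned by commutators $[w_1,[w_2,[w_3,[w_4,w_5]]]]$ of words, with $z_4$ occurring in $w_5$. Then $w_5$ lands in $M_{2j-3}$, and \eqref{BJ} applies.
\item Suppose $z_4$ is $y_1$ or $y_2$ in \eqref{terms}. The product $[y_3,y_4][y_5,y_6]$ lands in $M_2M_2\subset M_3$. So the element lands in $[L_{2j-3},[A,M_3]]$ or in $[A,[L_{2j-3},M_3]]$. Both lie in $L_{2j+1}$ by \eqref{BJ}.
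\item Suppose $z_4$ is one of $y_3,\ldots,y_6$. The product lands in $M_{2j-1}$ by the inductive assumption, and $[A,[A,M_{2j-1}]]\subset L_{2j+1}$ by \eqref{BJ}.
\end{enumerate}
Lemma \ref{six} now gives $[A,L_2L_{2j-1}]\subset L_{2j+1}$.

The ideal $M_{2j}$ is spanned by the elements
$$a[c,u]=[a,c]u-[au,c],\qquad a,c\in A,\ u\in L_{2j-1},$$
and $[au,c]\in L_{2j}$ by \eqref{BJ}. Hence $M_{2j}\subset L_2L_{2j-1}+L_{2j}$, and so $[A,M_{2j}]\subset L_{2j+1}$. For $w\in L_{2j}$ it follows that $[c,a]w=[c,aw]-a[c,w]\in M_{2j+1}$. This completes the induction.

For the second assertion it suffices to show $L_iL_j\subset M_{i+j-1}$ for $i,j\geq2$. The case $i=j=2$ is the hypothesis, and since $[L_i,L_j]\subset L_{i+j}$ we may assume $j\geq3$. The first assertion and the Jacobi identity give $[L_{i-1},M_j]\subset L_{i+j-1}$. For $c\in L_{i-1}$, $a\in A$ and $w\in L_j$, we conclude that $[c,a]w=[c,aw]-a[c,w]\in M_{i+j-1}$.
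\end{proof}

\begin{rem}
The exception $k=2$ is necessary for $A'_6$: the image of $[A'_6,M_2]$ in $B_2(A'_6)$ is $Q_4\cong X_3$. For $A_2$ and $A_3$ there is no exception, because there are no $4$-forms and so $[A,M_2]$ is zero in $B_2$. In particular Dangovski's conjecture holds.
\end{rem}

\section{Structure of $B_k(A'_{2n})$ and $N_k(A'_{2n})$ for $n\leq3$}\label{small}

\subsection{The weight grading}
Let $R$ be $A'_{2n}$ or $A_m$, so that $R=U(\g)$, with $\g$ free in the second case. Symmetrization $\sigma:S\g\to R$ is an isomorphism of $\g$-modules. Let $S_w\subset R$ be the image of the weight $w$ part of $S\g$. Then $R=\bigoplus S_w$ and $S_w\cong\OO\ot E_w$. Put $C_0=0$ and
$$C_{w+1}=[V,S_w]\subset S_{w+1},\qquad F^w=\bigoplus_{i\geq w}S_i.$$
In degree $d$, the space $F^w$ is the $(d-w)$th term of the PBW filtration. It is therefore spanned by the products of homogeneous elements of $\g$ of total weight at least $w$. Moreover $F^iF^j\subset F^{i+j}$ and $[F^i,F^j]\subset F^{i+j+1}$.

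\begin{prop}\label{pbw}
Let $R$ be one of $A'_4$, $A'_6$, $A_2$, $A_3$. Then $M_k=F^{k-1}$ for $k\geq1$, and $L_k=\bigoplus_{w\geq k-1}C_w$ for $k\geq4$. Hence $N_k\cong S_{k-1}$ and $B_k\cong C_{k-1}$ in these ranges, compatibly with the degree and the linear symmetries.
\end{prop}

\begin{proof}
The map $\phi$ sends $M_2M_2$ to forms of rank at least $4$. These vanish on $\CC^2$ and $\CC^3$, and are divisible by $\omega$ on $\CC^4$ and $\CC^6$. So $M_2M_2\subset M_3$ in $R$, and Theorem \ref{general} applies.

The properties of $F$ give $M_k\subset F^{k-1}$. Conversely, since $\g_d\subset L_d$ and $M_iM_j\subset M_{i+j-1}$, a product of weight $w$ lies in $M_{w+1}$. Finally, for $k\geq4$,
$$L_k=[R,M_{k-1}]=[V,F^{k-2}]=\bigoplus_{w\geq k-1}C_w.\qedhere$$
\end{proof}

\subsection{The character of $C_w$}
We write $\ch$ for the character of $\spn$, or of $\mathfrak{gl}_m$, with a variable $t$ recording the degree. Put $\chi=\ch V$, which includes the factor $t$, and $s_w=\ch S_w$.

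\begin{prop}\label{char}
For $R=A'_{2n}$ and $w\geq2$,
$$\ch C_w=1+(\chi-1)\sum_{i\leq w-1}s_i-t^2\sum_{i\leq w-2}s_i.$$
For $R=A_m$ the same formula holds without the last sum.
\end{prop}

\begin{proof}
Let $R=A'=A/I$. We compute the kernel $K$ of $b:V\ot A'\to A'$ weight by weight, giving $V\ot S_w$ weight $w$. Let $\bar\delta:A\to V\ot A'$ be the reduction of $\delta$. By \eqref{kerb} and Proposition \ref{HC1},
$$K=\bar\delta(A)\oplus\CC\sum_ix_i\ot x_{i+n}.$$
The sum is direct because $\bar\delta(A)$ equals $S^2V$ in degree $2$. The extra line has weight $0$ and degree $2$.

\emph{The map $\bar\delta$ preserves weight.} Let $\mathfrak f\subset A$ be the free Lie algebra. The space $\sigma(S^p\mathfrak f)$ is spanned by the powers $\ell^p$ with $\ell\in\mathfrak f$, and $\delta(\ell^p)=p\,\delta(\ell;\ell^{p-1})$ by \eqref{prod}. Since $\sigma(S^{p-1}\mathfrak f)$ is stable under $\operatorname{ad}\mathfrak f$, repeated use of \eqref{brack} shows that this lies in $V\ot\sigma(S^{p-1}\mathfrak f)$. Thus $\delta$ lowers both the degree and the PBW degree of the $A$-factor by one, and so preserves their difference, the weight. The projection $A\to A'$ also preserves weight.

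\emph{The subspace $\bar\delta(I)$.} Since $I\subset\omega A+L_2$, equation \eqref{prod} gives $\bar\delta(I)=\kappa(A')$. The map $\kappa$ raises weight by one and degree by two. Its kernel on $A'$ is $\CC$, by Lemma \ref{centre}.

\emph{The quotient.} The map $\bar\delta$ induces a surjection
$$A'/(\CC+L_2(A'))\to\bar\delta(A)/\kappa(A').$$
It is injective. Indeed, the multiplication map $V\ot A'\to A'/L_2(A')$ sends $\kappa(c)$ to $2\omega c=0$, and sends $\bar\delta a$ to $(\deg a)\,a$ for homogeneous $a$.

Now $L_2(A')=\bigoplus C_w$. Put $s_{-1}=0$ and let $\epsilon$ be the Kronecker symbol. The weight $w$ part of $K$ has character
$$t^2\epsilon_{w,0}+t^2(s_{w-1}-\epsilon_{w,1})+(s_w-\ch C_w-\epsilon_{w,0}).$$
Subtracting this from $\ch(V\ot S_w)=\chi s_w$ gives
$$\ch C_{w+1}-\ch C_w=(\chi-1)s_w-t^2s_{w-1}+\epsilon_{w,0}+t^2(\epsilon_{w,1}-\epsilon_{w,0}).$$
Summing over $w$ proves the formula. For $A_m$ we have $K=\delta(A_m)\cong A_m/(\CC+L_2)$, and the terms containing $t^2$ are absent.
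\end{proof}

\begin{proof}[Proof of Theorem \ref{allk}]
The modules in question are graded subquotients of $W_{2n}$-modules of finite length built from tensor fields \cite{DE,Ke}. By Rudakov's theorem and Corollary \ref{Fk}, they have finite composition series whose factors are degree shifts of the $X_j$ and of the irreducible $\F_\lambda$; compare \cite[Proposition 3.4]{BoJ}.

Such a factor is determined by its lowest graded component, which is an irreducible $\spn$-module placed in some degree. So the characters of these factors are linearly independent, and it suffices to check the two formulas on graded characters. We have $s_w=\ch\F(E_w)$ and $1=\ch X_0$. The formulas now follow from Propositions \ref{pbw} and \ref{char}, on forgetting the degree shifts.
\end{proof}

The same argument applies to $W_m$-modules. Write $\mathcal G(U)$ for the class of the tensor field module with fibre a virtual $\mathfrak{gl}_m$-module $U$. By the de Rham complex, the trivial module has class $\mathcal G(\sum_i(-1)^i\Lambda^iV)$.

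\begin{cor}\label{free}
Let $m=2$ or $3$, and form $E_w$ from the free Lie algebra on $V=\CC^m$. For all $k\geq4$,
$$[B_k(A_m)]=\mathcal G\Big(\sum_i(-1)^i\Lambda^iV+V\ot E_{\leq k-2}-E_{\leq k-2}\Big).$$
\end{cor}

This reproduces, for instance, the decompositions of $B_6(A_2)$ and $B_5(A_3)$ obtained by computer in \cite{AJ}.

\begin{rem}
Theorem \ref{allk} is effective. The basis in the proof of Lemma \ref{centre} gives $\ch S\g=\ch A'_{2n}=(1-\chi+t^2)^{-1}$, which determines each $\g_d$ and each $E_w$. For example, $B_4(A'_4)$ has the same composition factors as
$$\F_{(3,2)}\oplus\F_{(3,1)}\oplus\F_{(2,1)}\oplus\F_{(2)}\oplus\F_{(1)},$$
and $B_4(A'_6)$ has the same composition factors as
$$\F_{(3,2)}\oplus\F_{(3,1)}\oplus\F_{(2,2,1)}\oplus\F_{(2,1,1)}\oplus\F_{(2,1)}^{\oplus2}\oplus\F_{(2)}\oplus\F_{(1^3)}\oplus\F_{(1)}\oplus\F_{(0)}.$$
The reducible summands are broken up by Corollary \ref{Fk}.
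\end{rem}

\end{document}
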